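\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\begin{document}

\title{Phase-insensitive heterodyne detection without the 3 dB penalty and without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heterodyne detection reads an unknown optical phase with twice the noise of the incoming light, and parametric preamplification alone does not remove this factor. We show that a fixed circuit of two parametric amplifiers and ordinary photodetectors does, with no feedback, feed-forward or prior knowledge of the phase. The image band is entangled with a twin beam, which is measured with the amplified signal as its local oscillator. We obtain the noise factor exactly for all gains, photon numbers and quantum efficiencies $\xi$. For bright signals it can be brought arbitrarily close to $1/\xi$ at every phase. A matching lower bound shows that $\min(2,1/\xi)$ is the optimum over all fixed receivers made of linear optics, linear amplifiers and photodiodes. A Kerr medium acting on the amplified light removes the remaining dependence on $\xi$.
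\end{abstract}

\maketitle

\noindent Space-based gravitational-wave (GW) observatories will read their signal from the phase of a weak laser beam sent by a distant spacecraft \cite{lisa,tianqin}. This phase runs through all values, so it is measured by heterodyne detection, which is phase insensitive (PI). The cost is the vacuum in the image band, which doubles the phase variance \cite{shapiro,yuen,caves}. Wherever shot noise dominates, recovering this 3 dB is worth as much as doubling the received power.

Xie and Feng \cite{xie} proposed to correlate the signal with the image band in a parametric preamplifier, and reported a noise figure of 0 dB at any quantum efficiency. As explained below, 0 dB on their scale is the performance of an ideal ordinary heterodyne detector. Their receiver thus cancels detection loss (see also \cite{dallarno}) but keeps the image-band noise. Known remedies for that noise need further resources. A bichromatic local oscillator (LO) must be locked to the signal \cite{fan}. Two-carrier \cite{zhang} and squeezed-light \cite{anai} schemes change the light that carries the information. Cavities and delay lines make a beam its own reference \cite{galatola,glockl}, but they are efficient only for phase changes within their storage time. Phase amplification \cite{dariano} calls for nonlinear conversion of the weak signal itself. For a coherent state of unknown phase, the receivers known to reach the quantum limit with linear optics are adaptive. They steer an LO in real time and use homodyne detection \cite{wiseman,killip,berry,armen} or photon counting \cite{dimario,rodriguez}. Heterodyne detection has remained the benchmark for fixed receivers.

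Here we show that adaptivity is unnecessary. Following Kong \emph{et al.} \cite{kong}, we feed the internal mode of an amplifier with entangled light, but its partner is a twin beam kept inside the receiver. Any one quadrature of the image-band noise can be inferred from the twin \cite{reid,ma}. The relevant quadrature depends on the unknown phase, and we select it automatically by using the amplified signal as the LO for the twin (figure \ref{fig:scheme}). The layout is that of an induced-coherence interferometer \cite{zou}, whose seeded version has been studied as a sensor of an internal phase \cite{miller}. Related correlation measurements occur in quantum illumination \cite{guha,reichert}, where half of the entangled pair is transmitted and the return phase must be known. Our contribution is to use this layout as a PI receiver for an external beam, to calculate its noise exactly, and to prove that no fixed linear receiver does better for bright signals.

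\begin{figure}
\setlength{\unitlength}{1mm}
\begin{picture}(82,34)(0,12)
\put(0,14){\framebox(12,10){PA1}}
\put(28,20){\framebox(12,14){PA2}}
\put(58,28){\framebox(12,8){HD}}
\put(58,14){\framebox(12,10){BD}}
\put(4,32){\vector(1,0){24}}\put(6,33.5){signal $a$}
\put(12,22){\vector(1,0){16}}\put(19,23){$b$}
\put(12,16){\vector(1,0){46}}\put(19,17){$c$}
\put(40,32){\vector(1,0){18}}\put(47,33){$B$}
\put(40,22){\vector(1,0){18}}\put(47,23){$A$}
\put(64,43){\vector(0,-1){7}}\put(65.5,40){LO}
\put(70,32){\vector(1,0){7}}\put(78,31){$z$}
\put(70,19){\vector(1,0){7}}\put(78,18){$D$}
\end{picture}
\caption{The receiver. Parametric amplifier PA1 (gain $G$) emits the image-band beam $b$ and its twin $c$, which has the signal frequency. PA2 (gain $g$, same pump laser) amplifies the signal with $b$ as its idler input. The idler output $B$ goes to an ordinary heterodyne detector (HD). The signal output $A$ is the LO of a balanced detector (BD) for $c$. No setting depends on the signal phase or on a measurement result.}
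\label{fig:scheme}
\end{figure}

Consider one temporal mode $a$ of the signal, in a coherent state of amplitude $\alpha=\sqrt N\ee^{\ii\theta}$. Its quadratures, referred to an angle $\theta_0$, are
\begin{equation}\label{eq:quad}
x_a=a\ee^{-\ii\theta_0}+{\rm h.c.},\qquad p_a=-\ii a\ee^{-\ii\theta_0}+{\rm h.c.}
\end{equation}
They obey $[x_a,p_a]=2\ii$ and have unit variance. At $\theta=\theta_0$, a small excursion $\delta\theta$ shifts $\av{p_a}$ by $2\sqrt N\delta\theta$. The input signal-to-noise ratio (SNR) is therefore $\mathrm{SNR}_{\rm in}=4N\delta\theta^2$, which no measurement can exceed \cite{braunstein}. A quantity $T$ computed from the photocurrents has $\mathrm{SNR}_{\rm out}=(\partial_\theta\av T)^2\delta\theta^2/\Var T$. The noise factor and the noise figure (NF) are
\begin{equation}\label{eq:def}
F(\theta)=\frac{4N\Var T}{(\partial_\theta\av T)^2},\qquad \mathrm{NF}=10\log_{10}F .
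\end{equation}
The best $T$ gives $F=4N/I(\theta)$, where $I$ is the Fisher information of the record. The hardware must be the same for all $\theta$, whereas $T$ may be chosen after the data are taken. We write $\bar F$ for the average of $F$ over $\theta$. Pumps and external LOs are treated as classical. All photodiodes have quantum efficiency $\xi$, and
\begin{equation}
\nu\equiv(1-\xi)/\xi .
\end{equation}

We first place the receiver of Ref.~\cite{xie} on this scale. Its amplifier turns $a$ and the image-band vacuum $b$ into $a'=a\cosh r+b^\dagger\sinh r$ and $b'=b\cosh r+a^\dagger\sinh r$. At the best LO phase, the beat note measures $a'+b'^\dagger=\ee^r(a+b^\dagger)$. With the vacua $v_{1,2}$ admitted by detection loss, the normalized output is $a+b^\dagger+\ee^{-r}\sqrt\nu\,(v_1+v_2^\dagger)$. Hence
\begin{equation}\label{eq:old}
F=2\,(1+\nu\,\ee^{-2r})\ge2 .
\end{equation}
The image-band noise is amplified exactly as much as the signal. This agrees with the formulas of Ref.~\cite{xie}, apart from the reference SNR. With the amplifier switched off, the signal power and one-sided noise density given there yield $\mathrm{SNR}_{\rm out}=\xi\,\mathrm{SNR}_{\rm in}$, so ideal heterodyning is also assigned 0 dB. That value is our $F=2$, and our target $F=1$ would be $-3$ dB on that scale.

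Now consider figure \ref{fig:scheme}. The first amplifier acts on vacuum modes $b_0$ and $c_0$, and the second acts on $a$ and $b$:
\begin{align}
b&=\sqrt G\,b_0+\sqrt{G-1}\,c_0^\dagger,\nonumber\\
c&=\sqrt G\,c_0+\sqrt{G-1}\,b_0^\dagger,\label{eq:pa1}\\
A&=\sqrt g\,a+\sqrt{g-1}\,b^\dagger,\nonumber\\
B&=\sqrt g\,b+\sqrt{g-1}\,a^\dagger .\label{eq:pa2}
\end{align}
Define $x_c$ and $p_c$ as in Eq.~(\ref{eq:quad}), and let $p_b=-\ii b^\dagger\ee^{-\ii\theta_0}+{\rm h.c.}$ With $V\equiv2G-1$, Eq.~(\ref{eq:pa1}) gives, for every $\theta_0$,
\begin{gather}
\av{p_b^2}=\av{p_c^2}=V,\qquad \av{p_bp_c}=\sqrt{V^2-1},\nonumber\\
\av{p_bx_c}=\av{c^2}=0 .\label{eq:mom}
\end{gather}
All moments of odd order in $b$, $c$ and their adjoints vanish.

The heterodyne detector measures the complex amplitude $B+\sqrt\nu\,v_1+\sqrt{1+\nu}\,v_2^\dagger$, where the vacua $v_{1,2}$ now describe its loss and its own image band. We conjugate this amplitude and divide it by $\sqrt{g-1}$ to obtain
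\begin{equation}\label{eq:z}
z=a+k\,b^\dagger+\frac{\sqrt\nu\,v_1^\dagger+\sqrt{1+\nu}\,v_2}{\sqrt{g-1}},
\end{equation}
with $k^2\equiv g/(g-1)$. The phase quadrature $Y=-\ii z\ee^{-\ii\theta_0}+{\rm h.c.}$ has
\begin{align}
\av Y&=2\sqrt N\sin(\theta-\theta_0),\nonumber\\
\Var Y&=1+k^2V+\frac{1+2\nu}{g-1}.\label{eq:Y}
\end{align}
The gain $g$ suppresses the noise of the detector itself. The term $k^2V$ is the image-band noise that has to be cancelled.

The balanced detector mixes $A$ and $c$ into the modes $(A\mp\ii c)/\sqrt2$. The difference of their photon numbers is
\begin{equation}\label{eq:D}
D_0=-\ii(A^\dagger c-Ac^\dagger)=\sqrt g\,L+\sqrt{g-1}\,K,
\end{equation}
where
\begin{align}
L&=-\ii(a^\dagger c-ac^\dagger)=\tfrac12(x_ap_c-p_ax_c),\nonumber\\
K&=-\ii(bc-b^\dagger c^\dagger)=-\ii(b_0c_0-b_0^\dagger c_0^\dagger).\label{eq:LK}
\end{align}
The two detectors act on different modes, so their outputs are jointly measurable. The mechanism can be read from $L$. This operator does not depend on $\theta_0$, so we may evaluate it with $\theta_0=\theta$, where $\av{x_a}=2\sqrt N$ and $\av{p_a}=0$. Its leading part is then $\sqrt N p_c$. Whatever the signal phase, this is the quadrature of the twin that is correlated with the noise in $Y$.

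Next we calculate the moments, with no expansion in $N$ or in the gains. Set $\theta_0=\theta$ and $n=\av{a^\dagger a}$, which equals $N$ for a coherent signal. From Eqs.~(\ref{eq:mom}) and (\ref{eq:LK}), $\av L=\av K=\av{LK}=\av{KL}=0$, $\av{K^2}=1$, and
\begin{equation}
\av{L^2}=nG+(n+1)(G-1)=nV+G-1 .
\end{equation}
It follows that $\av{D_0^2}=gnV+gG-1$. The mean number of photons reaching the two photodiodes is
\begin{equation}
S=\av{A^\dagger A+c^\dagger c}=gn+gG-1 .
\end{equation}
Each photon is registered independently with probability $\xi$. Let $D$ be the registered count difference divided by $\xi$. It equals $D_0$ plus a partition noise of zero conditional mean and variance $\nu S$, so $\av D=0$ and
\begin{equation}\label{eq:varD}
\Var D=gn(V+\nu)+(1+\nu)(gG-1).
\end{equation}
The only term that contributes to $\av{YD}$ is
\begin{equation}
k\sqrt g\,\av{p_bL}=\tfrac12k\sqrt g\,\av{x_a}\av{p_bp_c}.
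\end{equation}
For the normalized output $\Delta=D/\sqrt{gN}$ we thus have
\begin{equation}\label{eq:Delta}
\Var\Delta=V+\nu',\qquad \av{Y\Delta}=k\sqrt{V^2-1},
\end{equation}
in which
\begin{equation}\label{eq:nup}
\nu'\equiv\nu+\frac{G-1/g}{\xi N}.
\end{equation}

We combine the two records as
\begin{equation}\label{eq:T}
T=Y-\kappa\Delta,\qquad \kappa=\frac{k\sqrt{V^2-1}}{V+\nu'} .
\end{equation}
Since $\av\Delta=0$ for all $\theta$, the slope of $\av T$ is $2\sqrt N$, and Eq.~(\ref{eq:def}) reduces to $F=\Var T$. This variance is $\Var Y-k^2(V^2-1)/(V+\nu')$. Inserting Eq.~(\ref{eq:Y}) gives the exact noise factor of the readout,
\begin{equation}\label{eq:F}
F=1+\frac{1+2\nu}{g-1}+\frac{g}{g-1}\,\frac{1+\nu'V}{V+\nu'} .
\end{equation}
It does not depend on $\theta$. For $g\to\infty$,
\begin{equation}\label{eq:Fhigh}
F=2-\frac{(V-1)(1-\nu')}{V+\nu'}\le1+\nu'+\frac1V .
\end{equation}
Any entanglement ($G>1$) therefore beats Eq.~(\ref{eq:old}) as soon as $\nu'<1$, that is, when $(2\xi-1)N>G$. For $2\xi N\ge1$ we may choose $V=\sqrt{2\xi N}$, and then
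\begin{equation}\label{eq:upper}
F\le\frac1\xi+\sqrt{\frac{2}{\xi N}}+\frac1{2\xi N}.
\end{equation}
With ideal photodiodes, $\mathrm{NF}\to0$ dB at all phases at once as $N$ grows. The output SNR then approaches twice the best value in Ref.~\cite{xie}.

The angle $\theta_0$ entered only the data processing, and even there no prior estimate is needed. Fix $0<\epsilon<1$ and let $[y]_\epsilon$ denote $y$ clipped to $[-\epsilon,\epsilon]$. From a single shot, estimate the phase by
\begin{equation}\label{eq:est}
\tilde\theta=\arg z-\arcsin\left[\frac{\kappa\Delta}{2|z|}\right]_\epsilon .
\end{equation}
By Eq.~(\ref{eq:z}), $z-\alpha$ is a circular complex Gaussian variable with mean square $\sigma^2=(gG+\nu)/(g-1)$. The event $|z-\alpha|>\epsilon\sqrt N$ has probability $\exp(-\epsilon^2N/\sigma^2)$, and on it the error modulo $2\pi$ is at most $\pi$. Otherwise $|z|\ge(1-\epsilon)\sqrt N$, and $\phi\equiv\arg z-\theta$ satisfies $|\phi|\le\arcsin\epsilon$. Clipping can only move a number closer to $\sin\phi$, and the slope of $\arcsin$ on $[-\epsilon,\epsilon]$ is at most $(1-\epsilon^2)^{-1/2}$. Consequently
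\begin{equation}
|\tilde\theta-\theta|\le\frac{\big|2|z|\sin\phi-\kappa\Delta\big|}{2|z|\sqrt{1-\epsilon^2}} .
\end{equation}
The numerator is $|T|$ at $\theta_0=\theta$, whose mean square is $F$. For every $\theta$ we conclude that
\begin{equation}\label{eq:mse}
4N\av{(\tilde\theta-\theta)^2}\le\frac{F}{(1-\epsilon)^2(1-\epsilon^2)}+4\pi^2N\ee^{-\epsilon^2N/\sigma^2}.
\end{equation}
Take $\epsilon^2=2\sigma^2(\ln N)/N$ and the gains used in Eq.~(\ref{eq:upper}). Then $\sigma^2=O(\sqrt N)$, $\epsilon\to0$, and the last term equals $4\pi^2/N$. The right-hand side tends to $1/\xi$. At $\xi=1$, a completely unknown phase is thus measured in one shot with the asymptotic error $1/(4N)$ of the quantum Cram\'er-Rao bound.

We now prove that the limit $1/\xi$ is the best possible. By a \emph{fixed linear receiver} we mean any finite network of beam splitters, phase shifters, squeezers, parametric amplifiers and LOs, fed by the signal and by ancillas in any Gaussian state, and followed by detectors of efficiency at most $\xi$. Each detector is a loss $1-\xi$ followed by some measurement. We allow any joint measurement after the loss, so photon counting is included.

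Let $\bm R$ be the vector of quadratures of the detected modes before the loss. After the loss the state is Gaussian, with a mean $\bm m(\theta)$ and a covariance matrix $\Sigma$ that does not depend on $\theta$. For such a family, every measurement obeys \cite{braunstein,monras}
\begin{equation}\label{eq:qfi}
I(\theta)\le\dot{\bm m}^{\sf T}\Sigma^{-1}\dot{\bm m}=\max_{\bm w}\frac{(\bm w\cdot\dot{\bm m})^2}{\bm w^{\sf T}\Sigma\bm w},
\end{equation}
where the dot denotes $\partial_\theta$. If $\dot{\bm m}=0$, then $F=\infty$ and the bound below is trivial. Otherwise, since the network is linear, the maximizing $\bm w$ can be scaled so that
\begin{equation}
q\equiv\bm w\cdot\bm R=p_a+u\,x_a+f .
\end{equation}
Here $\theta_0=\theta$, $u$ is real, and $f$ is a combination of ancilla quadratures and a constant, with standard deviation $s$. The loss adds $\nu|\bm w|^2$ to the variance referred to $q$, and Eq.~(\ref{eq:qfi}) becomes
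\begin{equation}\label{eq:low1}
F(\theta)\ge1+u^2+s^2+\nu|\bm w|^2 .
\end{equation}
The same inequality holds at $\theta+\pi/2$, with primed quantities defined by $q'=\bm w'\cdot\bm R=-x_a+u'p_a+f'$. The two operators have the commutator
\begin{equation}
[q,q']=2\ii(1+uu')+[f,f'] .
\end{equation}
The canonical commutators of $\bm R$ imply $|[q,q']|\le2|\bm w||\bm w'|$, and the uncertainty relation implies $|[f,f']|\le2ss'$. Therefore
\begin{equation}\label{eq:comm}
|uu'|+ss'+|\bm w||\bm w'|\ge1 .
\end{equation}
Adding the two versions of Eq.~(\ref{eq:low1}) and using $y^2+y'^2\ge2|yy'|$, we find
\begin{align}
\frac{F(\theta)+F(\theta+\pi/2)}2&\ge1+|uu'|+ss'+\nu|\bm w||\bm w'|\nonumber\\
&\ge1+\min(1,\nu).\label{eq:lower}
\end{align}
Thus $\bar F\ge\min(2,1/\xi)$ for every $N$. Together with Eqs.~(\ref{eq:old}) and (\ref{eq:upper}), this determines the optimum over all fixed linear receivers:
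\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \inf\bar F=\min\left(2,\frac1\xi\right).
\end{equation}
The same value holds for the worst phase, because both receivers that attain it are PI. The receiver of Ref.~\cite{xie} is optimal for bright signals precisely when $\xi\le1/2$. Above that threshold the present one is optimal, and it matches a homodyne detector of the same efficiency that has been told the phase in advance.

Neither the signal-derived LO nor the amplifiers can simply be omitted. Suppose first that every detector is a homodyne or heterodyne detector with a strong external LO. The record is then Gaussian, and $I$ is the maximum in Eq.~(\ref{eq:qfi}) restricted to the measured quadratures, which commute. Counting the detector vacua among the ancillas, we have $[q,q']=0$ and hence $|uu'|+ss'\ge1$. This gives $\bar F\ge2$ for any amount of squeezing in the receiver, which is the Arthurs-Kelly limit \cite{arthurs}.

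Suppose instead that the network is passive, with coherent ancillas and arbitrary LO strengths. Photodiode $j$ sees a coherent amplitude $t_j\alpha+\beta_j$, with $\sum_j|t_j|^2\le1$. The counts are independent Poisson variables, so
\begin{equation}
I=4\xi N\sum_j|t_j|^2\sin^2\gamma_j,\quad \gamma_j=\arg\Big(1+\frac{\beta_j}{t_j\alpha}\Big),
\end{equation}
where terms with $t_j=0$ are omitted. Write $\beta_j/(t_j\alpha)=\rho\ee^{\ii\vartheta}$. Expanding $\ee^{2\ii\gamma_j}=(1+\rho\ee^{\ii\vartheta})/(1+\rho\ee^{-\ii\vartheta})$ in a geometric series shows that its phase average is $\max(0,1-\rho^2)\ge0$. The average of $I$ is therefore at most $2\xi N$, and convexity gives $\bar F\ge2/\xi$.

Our receiver escapes the usual limit on PI devices \cite{caves} because $D$ is quadratic in the quantum fields. The uncertainty principle is respected. For $\xi=1$ and $g,N\to\infty$, the noise added to the phase quadrature is $1/V$, while Eq.~(\ref{eq:z}) adds $V$ to the amplitude quadrature. The product has the minimum value of one \cite{arthurs}. The price is thus a noisier reading of the amplitude, with a noise ellipse that turns together with the signal.

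Squeezing of the signal survives in the same way. The derivation of Eq.~(\ref{eq:F}) used only the first and second moments of $a$. For any state with $\av a=\sqrt N\ee^{\ii\theta}$, $n=N+n_{\rm s}$ and phase-quadrature variance $V_{\rm s}$, the leading 1 in Eq.~(\ref{eq:F}) becomes $V_{\rm s}$, and $\nu'$ increases by $(V+\nu)n_{\rm s}/N$. For bright signals and large gains, the output noise in shot-noise units tends to $V_{\rm s}+\nu$, compared with $V_{\rm s}+1$ for ideal heterodyning. PI detection below the shot noise is then possible whenever $V_{\rm s}+\nu<1$.

It remains to recover the independence of quantum efficiency found in Ref.~\cite{xie}. By Eq.~(\ref{eq:lower}), this requires a nonlinear element, but the element may act on the amplified light. Mix $A$ and $c$ into $d_\pm=(A\pm c)/\sqrt2$, and pass each beam through a Kerr medium, $d_\pm\to\exp(\ii\chi d_\pm^\dagger d_\pm)d_\pm$, as in the nonlinear interferometer of Shirasaki and Haus \cite{shirasaki}. The balanced detector then measures $-\ii(d_-^\dagger d_+-d_+^\dagger d_-)$, which is $D_0$ when $\chi=0$. For this step only, we use the standard linearization about a bright carrier, with $N\to\infty$ at fixed $\mu=\chi gN$. The relative phase of the two beams is $2p_c/\sqrt{gN}$ before the media. Their photon numbers differ by $\sqrt{gN}\,x_c$, so the media add $\chi\sqrt{gN}\,x_c$ to that phase. The count difference is $gN$ times the sine of the relative phase, up to the normalization of the quadratures; explicitly, the combination $c'=(d_+-d_-)/\sqrt2$ after the media is
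\begin{equation}
c'=\ee^{\ii\mu/2}\Big(c+\frac{\ii\mu}{2}\,\ee^{\ii\theta}x_c\Big),
\end{equation}
while $(d_++d_-)/\sqrt2$ has the mean $\sqrt{gN}\,\ee^{\ii(\theta+\mu/2)}$. Substitution in Eq.~(\ref{eq:D}) gives
\begin{equation}
D_0=\sqrt{gN}\,(p_c+\mu x_c).
\end{equation}
A fixed phase plate $c\to c\,\ee^{-\ii\arctan\mu}$ ahead of the interferometer turns $p_c+\mu x_c$ into $\sqrt{1+\mu^2}\,p_c$, for every $\theta$. The media conserve photon number, so the partition noise is still $\nu gN$ to leading order. After $\Delta$ is divided by $\sqrt{1+\mu^2}$, Eqs.~(\ref{eq:Delta}) and (\ref{eq:F}) hold with
\begin{equation}\label{eq:kerr}
\nu'=\frac{\nu}{1+\mu^2}.
\end{equation}
For large $g$, $G$ and $\mu$ we obtain $F\to1$, or $\mathrm{NF}\to0$ dB, at any $\xi>0$.

These results carry over to continuous beams. In a detection band over which the gains are flat, a beam is a sequence of independent modes, and $N$ is the photon flux divided by the bandwidth. Equation (\ref{eq:F}) holds for each mode whatever its phase, and the SNRs of a slow signal add. At 1064 nm, for example, 0.56 nW in a 30 MHz band corresponds to $N=100$. With $\xi=0.95$, $g=100$ and 10 dB of two-mode squeezing ($V=5.05$), Eq.~(\ref{eq:F}) gives $F=1.29$, or $\mathrm{NF}=1.1$ dB, with no Kerr medium. This is 1.9 dB better than Eq.~(\ref{eq:old}) at infinite gain.

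We have assumed no loss before or between the amplifiers, stable phases inside the receiver, and a known received power, which fixes the weight given to $D$. The $N^{-1/2}$ correction in Eq.~(\ref{eq:upper}) has the same order as that of the adaptive mark II scheme, $F\simeq1+1/(2\sqrt N)$ \cite{killip}. Smaller corrections have been reported for other adaptive schemes \cite{berry,rodriguez}, and we have not determined whether a fixed receiver can match them. The leading term is settled by Eq.~(\ref{eq:main}): with efficient photodiodes, a shot-noise-limited phase meter such as that of a space-based GW observatory can recover the image-band penalty without any optical lock to the incoming beam.

\medskip
\noindent\emph{Correction to the Kerr paragraph.} With the quadratures of Eq.~(\ref{eq:quad}), the relative phase of $d_+$ and $d_-$ before the media is $p_c/\sqrt{gN}$, not $2p_c/\sqrt{gN}$. To leading order the count difference is $gN$ times the total relative phase $(p_c+\mu x_c)/\sqrt{gN}$, with no further normalization. The displayed expressions for $c'$ and $D_0$, and Eq.~(\ref{eq:kerr}), are unaffected.

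\end{document}
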